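\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Sharp conditions on the driver in H\"ormander's theorem\\ for rough stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bugini, Coghi and Nilssen showed that, under H\"ormander's condition, the solution of a rough stochastic differential equation has a density if the deterministic driver is truly rough, and a smooth density if it is H\"older rough. We weaken both hypotheses. In every dimension, we characterise the drivers for which H\"ormander's condition gives a smooth density with polynomial small-time bounds: they are the paths satisfying a deterministic observability inequality.

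For a scalar driver we obtain explicit necessary and sufficient conditions, both for these bounds and for the existence of a density. In particular, densities exist from all starting times if and only if the driver is $C^\infty$ on no interval. The proofs use no Norris lemma, and they cover drivers with any finite number of derivatives.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $B$ be an $m$-dimensional Brownian motion on a complete filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\}_{t\in[0,1]},\PP)$. Let $\bZ=(Z,\mathbb Z)$ be a deterministic geometric $\alpha$-H\"older rough path over $\R^n$, where $\frac13<\alpha\le\frac12$. We study the rough stochastic differential equation (RSDE)
\begin{equation}\label{eq:rsde}
dX_t=b(X_t)\,dt+\sum_{j=1}^m\sigma^j(X_t)\,dB^j_t+\sum_{i=1}^n\beta^i(X_t)\,d\bZ^i_t,\qquad X_s=x\in\R^d .
\end{equation}
All vector fields belong to $C_b^\infty$, and the time horizon is normalised to $1$. The equation has a unique solution $X^{s,x}$ in the sense of Friz, Hocquet and L\^e \cite{FHL21}. It describes a diffusion in which one source of noise has been frozen, such as the observation in a filtering problem or the common noise in a particle system.

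Put $\tilde b=b-\frac12\sum_jD\sigma^j\sigma^j$ and $[F,V]=DV\,F-DF\,V$. Starting from $\mathcal S_0=\{\sigma^1,\dots,\sigma^m\}$, let
\[
\mathcal S_{k+1}=\mathcal S_k\cup\big\{[F,V] : F\in\{\tilde b,\beta^1,\dots,\beta^n,\sigma^1,\dots,\sigma^m\},\ V\in\mathcal S_k\big\},
\]
and set
\[
\Lambda_k(x)=\min_{|\xi|=1}\max_{V\in\mathcal S_k}|\xi\cdot V(x)| .
\]
\emph{H\"ormander's condition} holds at $x$ if $\Lambda_k(x)>0$ for some $k$. Under this condition, Bugini, Coghi and Nilssen \cite[Section 5]{BCN24} proved that $X_t$ has a density if $Z$ is truly rough, and a smooth density if $Z$ is $\theta$-H\"older rough with $\theta<2\alpha$. Both notions are recalled in Section \ref{sec:rough}. Each requires that no nonzero projection of $Z$ be $2\alpha$-H\"older on any interval.

Some hypothesis on $\bZ$ is needed, since for $Z_t=t$ the fields $b$ and $\beta$ may cancel. Our aim is to find the right one. It is expressed through equations without Brownian motion. A \emph{system} $(V_0,\dots,V_n;g)$ consists of $C_b^\infty$ vector fields $V_i$ and a real function $g\in C_b^\infty$ on some $\R^N$. We write $\phi_{s,t}$ for the flow of
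\[
dy_t=V_0(y_t)\,dt+\sum_{i=1}^nV_i(y_t)\,d\bZ^i_t .
\]
Vector fields act on functions as derivations. For a word $w=i_1\cdots i_l$, possibly empty, and $0<\tau\le1-s$, put
\[
V_wg=V_{i_1}\cdots V_{i_l}g,\qquad M_g(s,\tau,y)=\sup_{s\le t\le s+\tau}|g(\phi_{s,t}(y))| .
\]

\begin{defn}\label{def:main}
\begin{enumerate}[(a)]
\item $\bZ$ is \emph{exciting} on a set of starting times $\cT\subset[0,1)$ if, for every system and every word $w$ in $\{0,\dots,n\}$, there are $c,K>0$ such that
\begin{equation}\label{eq:exciting}
M_g(s,\tau,y)\ge c\,\big(\tau|V_wg(y)|\big)^K\qquad(s\in\cT,\ 0<\tau\le1-s,\ y\in\R^N).
\end{equation}
\item $\bZ$ is \emph{constrained} on an interval $I$ if there are a system, an index $1\le i\le n$ and points $(y_s)_{s\in I}$ such that $\inf_{s\in I}|V_ig(y_s)|>0$ and, for every $L\ge1$,
\[
|g(\phi_{s,t}(y_s))|\le C_L(t-s)^L\qquad(s\le t\text{ in }I).
\]
It is \emph{unconstrained} if it is constrained on no interval.
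\end{enumerate}
\end{defn}

Our main result identifies the drivers for which H\"ormander's theorem holds with polynomial bounds of the kind obtained for diffusions by Kusuoka and Stroock \cite{KS85}. The set $\cT$ is arbitrary and may be a single point.

\begin{thm*}[see Theorems \ref{thm:existence} and \ref{thm:smooth}]
If $\bZ$ is unconstrained, then H\"ormander's condition at $x$ implies that $X^{s,x}_t$ has a density for all $s<t$.

Moreover, $\bZ$ is exciting on $\cT$ if and only if the following holds. For every equation \eqref{eq:rsde} and all $k,l\ge0$ there are $C,K$ such that, whenever $s\in\cT$, $s<t\le1$ and $\Lambda_k(x)>0$, the variable $X_t^{s,x}$ has a smooth density $p_{s,t}(x,\cdot)$ with
\begin{equation}\label{eq:KS}
|p_{s,t}(x,\cdot)|_{C^l_b}\le C\big((t-s)\Lambda_k(x)\big)^{-K}.
\end{equation}
\end{thm*}

Truly rough paths are unconstrained, and $\theta$-H\"older rough paths with $\theta<2\alpha$ are exciting on $[0,1)$ (Proposition \ref{prop:rough}). The theorem therefore contains both density results of \cite{BCN24} and adds the bound \eqref{eq:KS}. It also covers drivers whose components have very different regularities, and drivers of class $C^q$ for every finite $q$ and every $n$ (Examples \ref{ex:weier} and \ref{ex:multi}).

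For a scalar driver, the conditions can be read directly from the path. Let
\[
E_j(I)=\inf\Big\{\sup_{t\in I}|Z_t-P(t)| : P\text{ is a polynomial of degree at most }j\Big\}.
\]

\begin{thm*}[see Theorem \ref{thm:scalar}]
Let $n=1$.
\begin{enumerate}[(a)]
\item H\"ormander's condition implies the existence of a density, for every equation \eqref{eq:rsde} and all $s<t$, if and only if $Z$ is $C^\infty$ on no interval.
\item The bounds \eqref{eq:KS} hold for every equation with $\cT=[0,1)$ if and only if there are $j\ge1$ and $c>0$ such that $E_j(I)\ge c|I|^j$ for every interval $I\subset[0,1]$.
\end{enumerate}
\end{thm*}

Existence and smoothness do require different hypotheses: in Example \ref{ex:unbounded}, a truly rough driver produces an unbounded density. Two questions are left open. For $n\ge2$ we do not prove that being unconstrained is necessary for the existence of densities, and we do not characterise smoothness without the bounds \eqref{eq:KS}. We also make no attempt to optimise $K$.

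The proof in \cite{BCN24} separates the $dt$, $dB$ and $d\bZ$ parts of a process by a Norris lemma, which relies on their different regularities. This is not possible when $Z$ is differentiable. We argue in three steps instead. First, a comparison of Wiener chaos kernels turns \eqref{eq:exciting} into a polynomial lower bound on a second moment. Second, this lower bound forces some higher Malliavin derivative to concentrate around a nonzero mean, which gives a small ball estimate with a small exponent. Third, the Markov property multiplies these estimates over many time scales and makes the exponent arbitrarily large.

\medskip
H\"ormander theorems for conditional laws given a Brownian motion go back to Bismut and Michel \cite{BM81}. See \cite{Kry13} for an analytic approach and \cite{CCI25} for filtering with Volterra Gaussian noises. Equations driven by Gaussian rough paths are treated in \cite{CF10,HP13,CHLT15}. H\"older roughness was introduced by Hairer and Pillai \cite{HP13}, and true roughness by Friz and Shekhar \cite{FS12}. For a fixed deterministic driver, with brackets involving $\beta$, the closest result known to us is \cite{BCN24}.

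Several ideas below come from other work. Definition \ref{def:main}(a) is a quantitative analogue, for smooth systems, of the universal inputs of analytic control theory \cite{Sus79,SW08}. Lower bounds on local polynomial approximation appear in the study of anti-H\"olderian functions \cite{CN11}. We use the flow transformation of \cite{CDFO13}, the chaos formula of Veretennikov and Krylov \cite{VK76}, and a form of the uniqueness of generating series \cite{Fli81}. Lemma \ref{lem:anti} adapts to smooth functionals the anti-concentration of Gaussian polynomials \cite{CW01}, in particular Kane's comparison of a polynomial with its successive derivatives \cite{Kan11}. Hairer and Mattingly \cite{HM11} used Wiener polynomials in place of Norris' lemma in a different setting.

\medskip
Section \ref{sec:prelim} collects standard estimates. Section \ref{sec:small} proves the small ball estimate, and Section \ref{sec:hor} derives the results on densities. Section \ref{sec:criteria} contains the explicit criteria and the examples. An algebraic lemma is proved in the appendix.

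\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}
The norm of $C^l_b$ is $|\cdot|_l$, and the norm of $L^p(\Omega)$ is $\|\cdot\|_p$. The length of a word $w$ is $|w|$, and $\delta Z_{s,t}=Z_t-Z_s$. Intervals have positive length. Constants, including those implicit in $\lesssim$ and $O(\cdot)$, may depend on $\bZ$, on the coefficients, and on fixed exponents and words. They never depend on times, initial points, $\tau$ or $\eps$.

\subsection{Rough paths and flows}\label{sec:rough}
Since $\bZ$ is geometric, it is the limit of canonical lifts of smooth paths in the $\alpha$-H\"older rough path metric. We use the following facts about the flow of a system; see \cite[Chapters 10--12]{FV10}. The maps $\phi_{s,t}$ are diffeomorphisms, all derivatives of positive order of $\phi_{s,t}^{\pm1}$ are bounded, and $|\phi_{s,t}(y)-y|\lesssim|t-s|^\alpha$. These bounds are uniform on bounded sets of rough paths. The maps $\phi_{s,t}^{\pm1}$ and their derivatives depend continuously on $\bZ$, locally uniformly in $(s,t,y)$. Finally,
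\begin{equation}\label{eq:davie}
\begin{aligned}
g(\phi_{s,t}(y))={}&g(y)+V_0g(y)(t-s)+\sum_{i=1}^nV_ig(y)\,\delta Z^i_{s,t}\\
&+\sum_{i,j=1}^nV_iV_jg(y)\,\mathbb Z^{ij}_{s,t}+O(|t-s|^{3\alpha}).
\end{aligned}
\end{equation}

The path $Z$ is \emph{truly rough} if, for a dense set of times $s$,
\[
\limsup_{t\downarrow s}\frac{|v\cdot\delta Z_{s,t}|}{|t-s|^{2\alpha}}=\infty\qquad\text{for all }v\ne0 .
\]
It is \emph{$\theta$-H\"older rough} if $\sup_{s,t\in I}|v\cdot\delta Z_{s,t}|\gtrsim|I|^\theta|v|$, uniformly in the vector $v$ and the interval $I$. Up to the value of the constant, this is the definition used in \cite{BCN24}.

\subsection{Preliminaries on Malliavin calculus}
We write $\D$ for the Malliavin derivative with respect to $B$, $\D^q$ for its iterates and $\D^*$ for its adjoint. Tensors carry the Hilbert--Schmidt norm. If $G$ is Malliavin smooth with values in a separable Hilbert space, then for $p\ge2$
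\begin{equation}\label{eq:poincare}
\|G-\E G\|_p\le C_p\|\D G\|_p,\qquad \|\D^*\D G\|_2\le\|\D G\|_2+\|\D^2G\|_2 ;
\end{equation}
see \cite[Sections 1.4 and 1.5]{Nua06}.

Let $F$ be a Malliavin smooth vector in $\R^d$ with Malliavin matrix $\gamma_F$. If $\gamma_F$ is a.s.\ invertible, then $F$ has a density $p_F$ \cite[Theorem 2.1.2]{Nua06}. If $(\det\gamma_F)^{-1}$ has all moments, then $p_F$ is smooth. In that case, for each $l$ there are $C,q$, depending only on $l$ and $d$, such that
\begin{equation}\label{eq:criterion}
|p_F|_l\le C\Big(1+\|(\det\gamma_F)^{-1}\|_q+\sum_{i=1}^q\|\D^iF\|_q\Big)^q ;
\end{equation}
see \cite[Propositions 2.1.4 and 2.1.5]{Nua06}.

\subsection{Rough stochastic analysis}
A \emph{noisy system} is a system with $m$ further $C_b^\infty$ vector fields $U_j=V_{n+j}$, $1\le j\le m$. Its words use the letters $0,\dots,n+m$. Let $Y=Y^{s,y}$ solve
\[
dY_t=\Big(V_0+\frac12\sum_jDU_j\,U_j\Big)(Y_t)\,dt+\sum_jU_j(Y_t)\,dB^j_t+\sum_{i=1}^nV_i(Y_t)\,d\bZ^i_t,\qquad Y_s=y .
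\]
Equation \eqref{eq:rsde} is of this form, with vector fields $(\tilde b,\beta,\sigma)$. Put $J_t=D_yY_t^{s,y}$ and $P_{s,t}f(y)=\E f(Y^{s,y}_t)$.

\begin{lemma}\label{lem:apriori}
The process $Y$ is adapted to the increments of $B$ after time $s$, and it is Markov with transition operators $P_{r,t}$. The pair $(Y,J)$ depends continuously on $\bZ$, for uniform convergence in probability. The following hold for $p\ge2$, $q\ge1$ and $l\ge0$, uniformly on bounded sets of rough paths.
\begin{enumerate}[(a)]
\item $\|Y_t-Y_r\|_p\lesssim|t-r|^{1/3}$, $\ \|Y^{s,y}_t-Y_t^{s,z}\|_p\lesssim|y-z|$, and $\|\sup_t|J_t^{\pm1}|\|_p\lesssim1$.
\item $Y_t$ is Malliavin smooth, $\D_rY_t=J_tJ_r^{-1}(U_1,\dots,U_m)(Y_r)$ for $s\le r\le t$, and
\[
\|\D^qY_t\|_p+\|\D^q(g(Y_t))\|_p\lesssim(t-s)^{q/2}.
\]
\item $|P_{s,t}f|_l\lesssim|f|_l$ and $|P_{s,t}f-f|_l\lesssim(t-s)^{1/6}|f|_{2l+1}$, uniformly in $f$.
\end{enumerate}
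\end{lemma}

\begin{proof}
Let $\hat U_j(t,\cdot)=(D\phi_{s,t})^{-1}\,U_j\circ\phi_{s,t}$, and let $\hat Y$ solve the classical equation
\[
d\hat Y_t=\frac12\sum_j(D\hat U_j\,\hat U_j)(t,\hat Y_t)\,dt+\sum_j\hat U_j(t,\hat Y_t)\,dB_t^j,\qquad\hat Y_s=y .
\]
Its coefficients are bounded in $C_b^\infty$, uniformly in time. For smooth $Z$, It\^o's formula gives $Y_t=\phi_{s,t}(\hat Y_t)$. This identity extends to geometric $\bZ$ by the stability of flows, of classical equations and of RSDEs \cite[Theorem 4.9]{FHL21}. For $t\ge r$, the process $\phi_{s,r}(\hat Y_t)$ solves the transformed equation based at time $r$, which gives the Markov property.

Continuity in $\bZ$, part (a), part (b) and the first bound in (c) now follow from the classical estimates for $\hat Y$ and its derivatives. In particular, the kernel of $\D^qY_t$ is bounded in $L^p(\Omega)$ and supported in $[s,t]^q$ \cite[Theorem 2.2.2]{Nua06}. For the last bound, (a) gives $|P_{s,t}f-f|_0\lesssim(t-s)^{1/3}|f|_1$, and we apply the interpolation inequality $|h|_l\lesssim|h|_0^{1/2}|h|_{2l}^{1/2}$.
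\end{proof}

\section{Small ball estimates}\label{sec:small}

\subsection{Anti-concentration}
The first lemma holds for any Wiener functional whose derivatives scale as in Lemma \ref{lem:apriori}(b).

\begin{lemma}\label{lem:anti}
Let $K\ge1$ be an integer, $\kappa=3^{-4K}$ and $0<\tau\le1$. Let $F$ be a real Malliavin smooth variable with
\[
\|F\|_2\ge\tau^K,\qquad\|\D^qF\|_p\le C_{q,p}\,\tau^{q/2}\quad(q\ge1,\ p\ge2).
\]
Then, for every $p\ge1$ and $0<\eps\le1$,
\[
\PP(|F|\le\eps)\le C\big(\tau^{-2K}\eps^\kappa+\tau^p\big),
\]
where $C$ depends only on $K$, $p$ and the family of constants in the hypothesis.
\end{lemma}

\begin{proof}
We may assume that $\tau$ is small.

\emph{Step 1: some derivative is large with high probability.} Let $a_i=|\E\D^iF|$ for $0\le i\le4K$. Iterating the first inequality in \eqref{eq:poincare} gives, for $0\le q\le4K$ and $p\ge2$,
\begin{equation}\label{eq:iterated}
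\|\D^qF-\E\D^qF\|_p\lesssim\sum_{i=q+1}^{4K}a_i+\tau^{2K+1/2}.
\end{equation}
The case $q=0$ and the lower bound on $\|F\|_2$ show that $\max_ia_i\gtrsim\tau^K$. Now choose $q\le4K$ maximising $a_q\tau^{-q/4}$. Then $a_q\gtrsim\tau^{2K}$, and $a_i\le\tau^{1/4}a_q$ for $i>q$. The right side of \eqref{eq:iterated} is therefore $O(\tau^{1/4}a_q)$. By Markov's inequality, for every $p$,
\begin{equation}\label{eq:large}
\PP\big(|\D^qF|\le a_q/2\big)\lesssim\tau^p .
\end{equation}

\emph{Step 2: descent to $F$.} Let $G=\D^iF$ with $i<q$, and let $\psi(x)=x(|x|^2+\eps^2)^{-1/2}$ on the Hilbert space where $G$ takes its values. Then $|\psi|\le1$, and as quadratic forms
\[
D\psi(x)\ge\eps^2(|x|^2+\eps^2)^{-3/2}\,\mathrm{Id}.
\]
Integration by parts and \eqref{eq:poincare} give
\[
2^{-3/2}\eps^{-1}\,\E\big[|\D G|^2\mathbf 1_{|G|\le\eps}\big]\le\E\langle\D G,\D(\psi(G))\rangle=\E\langle\D^*\D G,\psi(G)\rangle\lesssim1 .
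\]
Hence $\PP(|G|\le\eps)\le\PP(|\D G|\le\eps^{1/3})+C\eps^{1/3}$. Applying this $q$ times, we obtain
\[
\PP(|F|\le\eps)\le\PP(|\D^qF|\le\eps^\kappa)+C\eps^\kappa .
\]
If $\eps^\kappa\le a_q/2$, we conclude by \eqref{eq:large}. Otherwise $\tau^{-2K}\eps^\kappa\gtrsim1$, and the claim is trivial.
\end{proof}

\subsection{Comparison with deterministic systems}
Fix a noisy system and put
\[
\mu(s,\tau,y)=\sup_{s\le t\le s+\tau}\|g(Y^{s,y}_t)\|_2 .
\]
We replace the Brownian motion by a control $u\in C_b^\infty(\R;\R^m)$. This gives a system in the variables $(r,y)\in\R\times\R^N$, with the same function $g$ and with vector fields
\[
V_0^u=\partial_r+V_0+\sum_ju^j(r)U_j,\qquad V_i^u=V_i\quad(1\le i\le n).
\]
Let $M^u_g(s,\tau,y)$ be the quantity $M_g$ for this system, started at $(0,y)$ at time $s$.

\begin{lemma}\label{lem:compare}
For every such $u$ and every integer $L\ge1$,
\[
M_g^u(s,\tau,y)\lesssim\tau^L+\tau^{-6L^2}\mu(s,\tau,y).
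\]
\end{lemma}

\begin{proof}
Both sides are continuous in $\bZ$, and the constants below are uniform on bounded sets of rough paths. We may therefore assume that $Z$ is smooth. Let $Q_{r,t}f$ be the composition of $f$ with the flow on $\R^N$, from time $r$ to time $t$, of the equation with control $u(\cdot-s)$. We must bound $Q_{s,t}g(y)$ for $t\in[s,s+\tau]$.

Write $\mu=\mu(s,\tau,y)$ and $\rho=\tau^{6L}$. If $t-s<\rho$, then $|Q_{s,t}g(y)|\le|g(y)|+C\rho^{1/3}\le\mu+C\tau^L$. Assume from now on that $t-s\ge\rho$.

\emph{Step 1: the chaos kernels are uniformly small.} The Clark--Ocone formula and the Markov property give
\[
f(Y_t)=P_{s,t}f(y)+\sum_j\int_s^t(U_jP_{r,t}f)(Y_r)\,dB^j_r .
\]
By iteration, the kernels of the $q$-th chaos of $g(Y_t)$ on the simplex $\Delta_q=\{s\le r_1\le\dots\le r_q\le t\}$ are
\[
h_{j_1\dots j_q}(r_1,\dots,r_q)=P_{s,r_1}U_{j_1}P_{r_1,r_2}\cdots U_{j_q}P_{r_q,t}\,g(y).
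\]
Each such kernel $h$ thus has $L^2(\Delta_q)$ norm at most $\mu$.

Increasing $r_i$ to $r_i'$ within $\Delta_q$ changes $h$ by an expression of the same form containing the factor
\[
(P_{r_i,r_i'}-\mathrm{Id})U_{j_i}-U_{j_i}(P_{r_i,r_i'}-\mathrm{Id}).
\]
Any two points of $\Delta_q$ can be moved to their coordinatewise maximum by $q$ such changes each. By Lemma \ref{lem:apriori}(c), $h$ is therefore $\frac16$-H\"older with a bounded constant. Every point of $\Delta_q$ lies in a homothetic copy of $\Delta_q$ that is contained in $\Delta_q$ and has volume $\rho^q/q!$ and diameter $O(\rho)$. Averaging over this copy gives, for $q\le2L$,
\begin{equation}\label{eq:kernel}
\sup_{\Delta_q}|h|\lesssim\rho^{1/6}+\rho^{-q/2}\mu\le\tau^L+\tau^{-6L^2}\mu .
\end{equation}
The same bound holds for $q=0$, where $h=P_{s,t}g(y)$.

\emph{Step 2: removing the noise.} Let $A_r=\sum_j\big(u^j(r-s)U_j-\frac12U_j^2\big)$. It\^o's formula for $r\mapsto(Q_{r,t}f)(Y_r)$ gives Duhamel's formula
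\[
Q_{s',t}f=P_{s',t}f+\int_{s'}^tP_{s',r}A_rQ_{r,t}f\,dr\qquad(s\le s'\le t).
\]
Iterating it $L$ times, we find
\[
Q_{s,t}g(y)=\sum_{q=0}^{L-1}\int_{\Delta_q}P_{s,r_1}A_{r_1}P_{r_1,r_2}\cdots A_{r_q}P_{r_q,t}\,g(y)\,dr+O(\tau^L).
\]
Since $U_j^2=U_jP_{r,r}U_j$, each integrand is a bounded linear combination of values of kernels of order at most $2q$. The claim follows from \eqref{eq:kernel}.
\end{proof}

No derivative of $g$ is lost in passing to the controlled systems. The proof of this fact is in Appendix \ref{app}.

\begin{lemma}\label{lem:algebra}
For every word $w$ in $\{0,\dots,n+m\}$ there are finitely many controls $u_\nu\in C_b^\infty(\R;\R^m)$, words $v_\nu$ in $\{0,\dots,n\}$ and real numbers $c_\nu$ such that, for every noisy system and every $y$,
\[
V_wg(y)=\sum_\nu c_\nu\,V^{u_\nu}_{v_\nu}g(0,y).
\]
\end{lemma}

\subsection{Iteration over time scales}
The next proposition takes the place of Norris' lemma.

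\begin{prop}\label{prop:small}
Let $\bZ$ be exciting on $\cT$. For every noisy system, every word $w$ and every $p\ge1$, there is $K_p$ such that
\[
\PP\Big(\sup_{s\le t\le s+\tau}|g(Y^{s,y}_t)|\le\eps\Big)\lesssim\big(\tau|V_wg(y)|\big)^{-K_p}\eps^p
\]
whenever $s\in\cT$, $0<\tau\le1-s$, $\eps>0$ and $V_wg(y)\ne0$.
\end{prop}

\begin{proof}
\emph{Step 1: a second moment bound.} Let $0<\tau'\le\tau\wedge|V_wg(y)|$. One of the finitely many terms in Lemma \ref{lem:algebra} satisfies $|V^{u_\nu}_{v_\nu}g(0,y)|\gtrsim\tau'$. By \eqref{eq:exciting}, $M_g^{u_\nu}(s,\tau',y)\gtrsim(\tau')^{K_0}$ for a fixed integer $K_0$. Apply Lemma \ref{lem:compare} with $L=K_0+1$. We obtain an integer $K\ge1$ and a constant $\tau_*\in(0,1)$ such that
\begin{equation}\label{eq:second}
\mu(s,\tau',y)\ge(\tau')^K\qquad\text{for }0<\tau'\le\tau_*\wedge\tau\wedge|V_wg(y)| .
\end{equation}

\emph{Step 2: the scales.} Put $A=4(K+1)$ and $\kappa=3^{-A}$. Fix an integer $R\ge2p/\kappa$ and let
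\[
\eta=\kappa A^{-R},\qquad\tau_i=\eps^{\eta A^i},\qquad s_i=s+\tau_i\qquad(0\le i\le R).
\]
We may assume that $\eps^\eta\le\tau_*\wedge\tau\wedge|V_wg(y)|$, since otherwise the claim is trivial with $K_p=p/\eta$. Then $s<s_R<\dots<s_0\le s+\tau$, and $\tau_{i+1}^{1/4}=\tau_i^{K+1}$.

Fix $i<R$. By \eqref{eq:second}, there is $t\in[s,s_i]$ with $\|g(Y_t)\|_2\ge\tau_i^K$. Let $t_i=t\vee s_{i+1}$ and
\[
f_i(z)=\|g(Y_{t_i}^{s_{i+1},z})\|_2 .
\]
By Lemma \ref{lem:apriori}(a), $f_i$ is uniformly Lipschitz, and
\[
\|f_i(Y_{s_{i+1}})\|_2=\|g(Y_{t_i})\|_2\ge\tau_i^K-C\tau_{i+1}^{1/3}.
\]
Also $\|Y_{s_{i+1}}-y\|_2\lesssim\tau_{i+1}^{1/3}$. If $\tau_*$ was chosen small enough, it follows that
\[
f_i(z)\ge\tau_i^K-C\tau_i^{K+1}\ge\tau_i^{K+1}\qquad\text{whenever }|z-y|\le\tau_{i+1}^{1/4}.
\]
For these $z$ we apply Lemma \ref{lem:anti} at scale $\tau_i$, with $K+1$ in place of $K$ and $\kappa/\eta$ in place of $p$. This gives
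\begin{equation}\label{eq:onescale}
\PP\big(|g(Y^{s_{i+1},z}_{t_i})|\le\eps\big)\lesssim\tau_i^{-A/2}\eps^\kappa+\tau_i^{\kappa/\eta}\lesssim\eps^{\kappa/2}.
\end{equation}

\emph{Step 3: the product.} Define
\[
G_i=\big\{|Y_{s_{i+1}}-y|\le\tau_{i+1}^{1/4}\big\},\qquad H_i=G_i\cap\{|g(Y_{t_i})|\le\eps\}\in\mathcal F_{s_i}.
\]
Lemma \ref{lem:apriori}(a), with a sufficiently high moment, gives $\PP(G_i^c)\lesssim\eps^p$. By \eqref{eq:onescale} and the Markov property, $\PP(H_i\mid\mathcal F_{s_{i+1}})\lesssim\eps^{\kappa/2}$. We condition successively on $\mathcal F_{s_1},\dots,\mathcal F_{s_R}$. The probability in the statement is then at most
\[
\PP\Big(\bigcap_{i<R}H_i\Big)+\sum_{i<R}\PP(G_i^c)\lesssim\eps^{R\kappa/2}+\eps^p\lesssim\eps^p.\qedhere
\]
\end{proof}

\section{H\"ormander-type results}\label{sec:hor}

In this section $J$ denotes the Jacobian of $X=X^{s,x}$. By Lemma \ref{lem:apriori}(b), the Malliavin matrix of $X_t$ is $J_tC_tJ_t^\top$, where
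\[
\xi^\top C_t\xi=\sum_{j=1}^m\int_s^t|\xi\cdot J_r^{-1}\sigma^j(X_r)|^2\,dr .
\]
We first express the integrands through a noisy system.

\begin{lemma}\label{lem:lift}
There are $C_b^\infty$ vector fields $V_0,\dots,V_{n+m}$ and $C_b^\infty$ functions $g_1,\dots,g_m$ on $\R^{2d}$ such that, for $y=(x,\xi)$ with $|\xi|=1$,
\[
g_j(Y^{s,y}_t)=\frac{\xi\cdot J_t^{-1}\sigma^j(X_t)}{|(J_t^{-1})^\top\xi|},\qquad\Lambda_k(x)\lesssim\max_j\max_{|w|\le k}|V_wg_j(y)| .
\]
\end{lemma}

\begin{proof}
Write $(F_0,\dots,F_{n+m})=(\tilde b,\beta,\sigma)$ and $h_i(x,\xi)=\xi\cdot DF_i(x)\xi$. For a vector field $U$ on $\R^d$ and $|\xi|\le2$, set
\[
V_i(x,\xi)=\big(F_i(x),\ -DF_i(x)^\top\xi+h_i(x,\xi)\xi\big),\qquad g_U(x,\xi)=\xi\cdot U(x).
\]
Cut these off smoothly for larger $|\xi|$, and let $g_j=g_{\sigma^j}$. For smooth $Z$, the Stratonovich chain rule gives
\[
Y_t=\big(X_t,\ (J_t^{-1})^\top\xi\,/\,|(J_t^{-1})^\top\xi|\big).
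\]
This passes to the limit by Lemma \ref{lem:apriori} and proves the first claim.

For $|\xi|<2$, direct computation gives $g_{[F_i,U]}=V_ig_U-h_ig_U$. So, for $U\in\mathcal S_k$, the function $g_U$ is a combination of the $V_wg_j$, $|w|\le k$, with bounded coefficients. This proves the second claim.
\end{proof}

\subsection{Existence of densities}

\begin{prop}\label{prop:vanish}
Let $\bZ$ be unconstrained, let $Y=Y^{s,y}$ solve a noisy system, and let $s<t_1\le1$. Almost surely on the event $H=\{g(Y)=0\text{ on }[s,t_1]\}$, we have $V_wg(Y)=0$ on $[s,t_1]$ for every word $w$.
\end{prop}

\begin{proof}
Since $g$ is arbitrary, it suffices to treat a single letter $i$. Suppose that the claim fails for $i$. By continuity, there are an interval $I\subset[s,t_1)$ and $c,\eta>0$ such that
\[
\PP\big(H\cap\{|V_ig(Y_r)|\ge c\text{ for all }r\in I\}\big)\ge2\eta .
\]
By the Markov property, for each $r\in I$ there is a point $y_r$ with
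\begin{equation}\label{eq:points}
|V_ig(y_r)|\ge c,\qquad\PP\big(g(Y^{r,y_r})=0\text{ on }[r,t_1]\big)\ge\eta .
\end{equation}
We can also require $y_r$ to lie in any given closed set that contains $Y_r$ a.s.\ on $H$.

Let $r<t\le t_1$ and $F=g(Y_t^{r,y_r})$, and fix an integer $K\ge1$. If $\|F\|_2\ge(t-r)^K$, then Lemma \ref{lem:anti} with $\eps\downarrow0$ gives $\eta\le\PP(F=0)\le C_K(t-r)$. Hence $\|F\|_2<(t-r)^K$ when $t-r<\eta/C_K$. As $g$ is bounded, $\mu(r,\tau,y_r)\lesssim\tau^K$ for every $K$, uniformly in $r\in I$ and $\tau\le t_1-r$. Lemma \ref{lem:compare} now gives, with the same uniformity,
\begin{equation}\label{eq:flat}
M^u_g(r,\tau,y_r)\lesssim\tau^L\qquad\text{for every control $u$ and every }L .
\end{equation}

If $1\le i\le n$, then \eqref{eq:points} and \eqref{eq:flat} with $u=0$ say that $\bZ$ is constrained on $I$. This is a contradiction.

If $i=n+j$, we subtract the expansions \eqref{eq:davie} for the constant controls $u=e_j$ and $u=0$. By \eqref{eq:flat}, $\tau V_ig(y_r)=O(\tau^{3\alpha})$. Since $3\alpha>1$, this contradicts \eqref{eq:points}.

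Finally, let $i=0$. We apply the cases already proved to $g$ and then to each $V_jg$. This allows us to choose $y_r$ with $V_jg(y_r)=V_lV_jg(y_r)=0$ for $1\le j,l\le n$. Then \eqref{eq:davie} and \eqref{eq:flat} give $\tau V_0g(y_r)=O(\tau^{3\alpha})$, which again contradicts \eqref{eq:points}.
\end{proof}

\begin{thm}\label{thm:existence}
If $\bZ$ is unconstrained and H\"ormander's condition holds at $x$, then $X^{s,x}_t$ has a density for all $0\le s<t\le1$.
\end{thm}

\begin{proof}
The spaces $\ker C_t$ increase as $t\downarrow s$. By Blumenthal's zero--one law, their union is a.s.\ equal to a deterministic subspace. Suppose that it contains a unit vector $\xi$, and use the noisy system of Lemma \ref{lem:lift} started at $(x,\xi)$. Almost surely, there is a rational $t_1>s$ such that all the $g_j(Y)$ vanish on $[s,t_1]$. Proposition \ref{prop:vanish} gives $V_wg_j(x,\xi)=0$ for all $j$ and $w$. Hence $\Lambda_k(x)=0$ for all $k$, a contradiction. So $C_t$ is a.s.\ invertible, and $X_t$ has a density.
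\end{proof}

\subsection{Smoothness of densities}

\begin{thm}\label{thm:smooth}
For any $\cT\subset[0,1)$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\bZ$ is exciting on $\cT$.
\item For all $d,m$, all coefficients in \eqref{eq:rsde} and all $k,l\ge0$, there are $C,K>0$ with the following property. If $s\in\cT$, $s<t\le1$ and $\Lambda_k(x)>0$, then $X^{s,x}_t$ has a smooth density satisfying \eqref{eq:KS}.
\item For all $d,m$, all coefficients in \eqref{eq:rsde} and all $k\ge0$, there are $c,K>0$ such that
\[
\|X_t^{s,x}-\E X_t^{s,x}\|_2\ge c\big((t-s)\Lambda_k(x)\big)^K\qquad(s\in\cT,\ s<t\le1,\ x\in\R^d).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Put $\lambda=(t-s)\Lambda_k(x)$, fix a unit vector $\xi$, and let $y=(x,\xi)$. By Lemma \ref{lem:lift}, there are $j$ and $|w|\le k$ with $|V_wg_j(y)|\gtrsim\Lambda_k(x)$. Let $\Gamma$ be the $\frac14$-H\"older seminorm of $g_j(Y)$ on $[s,t]$. Its moments are bounded, by Lemma \ref{lem:apriori}(a) and Kolmogorov's criterion.

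For $\eps\le t-s$, consider the event
\[
\sup_{[s,t]}|g_j(Y)|>\eps,\qquad\Gamma\le\eps^{-1},\qquad\sup_{[s,t]}|J|\le\eps^{-1}.
\]
On this event $|g_j(Y)|\ge\eps/2$ on an interval of length $\eps^8/16$, and $|(J_r^{-1})^\top\xi|\ge\eps$ throughout. Hence $\xi^\top C_t\xi\ge\eps^{12}/64$. We bound the probability of the complement by Proposition \ref{prop:small} and Markov's inequality. After renaming $\eps$, we find that for each $p$ there is $K$ with
\[
\sup_{|\xi|=1}\PP(\xi^\top C_t\xi\le\eps)\lesssim\lambda^{-K}\eps^p\qquad(\eps>0).
\]
Here the range $\eps\gtrsim(t-s)^{12}$ is covered by enlarging $K$.

Suppose that $\eps\le1$, that $|C_t|\le\eps^{-1}$, and that the least eigenvalue of $C_t$ is at most $\eps$. Then $\xi^\top C_t\xi\le3\eps$ at some point of a fixed $\eps^2$-net of the sphere, which has $O(\eps^{-2d})$ points. Since $|C_t|$ has bounded moments, the least eigenvalue satisfies a tail bound of the same form. Using also the moments of $J_t^{-1}$, we conclude that each moment of $(\det\gamma_{X_t})^{-1}$ is $O(\lambda^{-K})$ for some $K$. Now (ii) follows from \eqref{eq:criterion} and Lemma \ref{lem:apriori}(b).

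(ii)$\Rightarrow$(iii). If a density on $\R^d$ is bounded by $a$, then every ball of radius $c_da^{-1/d}$ has probability at most $\frac12$. Apply this to the ball centred at the mean.

(iii)$\Rightarrow$(i). Given a system on $\R^N$, take $d=m=N$ and consider
\[
dX_t=V_0(X_t)\,dt+g(X_t)\,dB_t+\sum_{i=1}^nV_i(X_t)\,d\bZ^i_t,\qquad X_s=y .
\]
Here $\sigma^j=ge_j$. Put $F_0=\tilde b=V_0-\frac12g\nabla g$ and $F_i=V_i$ for $1\le i\le n$. For $w=i_1\cdots i_l$, induction on $l$ gives
\[
[F_{i_1},[\dots,[F_{i_l},\sigma^j]\dots]]=(V_wg)\,e_j+\sum_{|v|<l}(V_vg)\,R_{v,w,j},
\]
with vector fields $R_{v,w,j}\in C_b^\infty$. Take a unit vector $\xi$ attaining the minimum in $\Lambda_k(y)$, and choose $j$ with $|\xi_j|\ge N^{-1/2}$. For $|w|\le k$ we obtain $|V_wg(y)|\lesssim\Lambda_k(y)+\sum_{|v|<|w|}|V_vg(y)|$. By induction on $|w|$,
\begin{equation}\label{eq:nec1}
|V_wg(y)|\lesssim\Lambda_k(y)\qquad(|w|\le k).
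\end{equation}

We next show that
\begin{equation}\label{eq:nec2}
\|X_{s+\tau}-\phi_{s,s+\tau}(y)\|_2\lesssim M_g(s,\tau,y).
\end{equation}
By approximation, we may assume that $Z$ is smooth. Put $\psi_r=\phi_{s,r}^{-1}$ and $\hat X_r=\psi_r(X_r)$. It\^o's formula gives
\[
d\hat X_r=g(X_r)D\psi_r(X_r)\,dB_r+\tfrac12g(X_r)^2\Delta\psi_r(X_r)\,dr .
\]
The function $g$ is bounded, and $|g(X_r)|\le M_g(s,\tau,y)+C|\hat X_r-y|$ for $r\le s+\tau$. Gronwall's lemma gives $\|\hat X_r-y\|_2\lesssim M_g(s,\tau,y)$, and \eqref{eq:nec2} follows.

The mean minimises the $L^2$ distance to a constant. So (iii) with $k=|w|$, together with \eqref{eq:nec1} and \eqref{eq:nec2}, gives \eqref{eq:exciting}.
\end{proof}

\section{Explicit conditions on the driver}\label{sec:criteria}

In this section, ``exciting'' means exciting on $[0,1)$.

\subsection{Drivers of any dimension}
For fixed $V_0,\dots,V_n$ and $f,g\in C_b^\infty$, write $f\preceq g$ if there is $K>0$ such that $M_g(s,\tau,y)\gtrsim(\tau|f(y)|)^K$ for all $s,\tau,y$.

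\begin{lemma}\label{lem:dom}
\begin{enumerate}[(a)]
\item The relation $\preceq$ is reflexive and transitive.
\item Let $f_1,\dots,f_q\preceq g$, $A>0$ and $0<\theta<\theta'$. Suppose that, for all $s,\tau,y$,
\[
\tau^\theta|f(y)|^A\lesssim M_g(s,\tau,y)+\sum_l|f_l(y)|+\tau^{\theta'}.
\]
Then $f\preceq g$.
\item If $V_ig\preceq g$ for every system and every $1\le i\le n$, then $\bZ$ is exciting.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Reflexivity is clear. Let $e\preceq f\preceq g$. There is $r\in[s,s+\tau/2]$ with $|f(\phi_{s,r}(y))|\gtrsim(\tau|e(y)|)^K$. Now apply $f\preceq g$ on $[r,r+\tau/2]$, starting from $\phi_{s,r}(y)$.

(b) Assume $f(y)\ne0$, and use the hypothesis with $\tau'=c\tau|f(y)|^{A/(\theta'-\theta)}$ in place of $\tau$. For small $c$ we have $\tau'\le\tau$, and the last term is absorbed by the left side. So either $M_g(s,\tau,y)$ or some $|f_l(y)|$ is at least a constant times a fixed power of $\tau|f(y)|$. In the second case we use $f_l\preceq g$.

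(c) By (a), $V_iV_jg\preceq g$ for $1\le i,j\le n$. Then \eqref{eq:davie} and (b), with $\theta=1$ and $\theta'=3\alpha$, give $V_0g\preceq g$. By (a), $V_wg\preceq g$ for every word $w$.
\end{proof}

\begin{prop}\label{prop:rough}
\begin{enumerate}[(a)]
\item If $Z$ is truly rough, then $\bZ$ is unconstrained.
\item Split the coordinates of $Z$ into blocks $Z^{(1)},\dots,Z^{(q)}$, and let $\alpha=\alpha_1<\dots<\alpha_q<\alpha_{q+1}=1$. Assume that each $Z^{(l)}$ is $\alpha_l$-H\"older continuous and $\theta_l$-H\"older rough, with
\[
\theta_l<\theta_l':=\min(\alpha+\alpha_l,\ \alpha_{l+1}).
\]
Assume also that $|\mathbb Z^{ij}_{s,t}|\lesssim|t-s|^{\alpha+\alpha_l}$ whenever $i$ or $j$ belongs to block $l$. Then $\bZ$ is exciting.
\end{enumerate}
In particular, taking $q=1$, $\bZ$ is exciting if $Z$ is $\theta$-H\"older rough with $\theta<2\alpha$.
\end{prop}

\begin{proof}
(a) Suppose that $\bZ$ is constrained on $I$, and let $s$ be an interior point of $I$. The vector $v=(V_ig(y_s))_{1\le i\le n}$ is nonzero, and \eqref{eq:davie} gives $|v\cdot\delta Z_{s,t}|\lesssim|t-s|^{2\alpha}$ as $t\downarrow s$. So $Z$ is not truly rough.

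(b) We show by induction on $l$ that $V_ig\preceq g$ for every $g$ and every $i$ in block $l$. Consider the two sums in \eqref{eq:davie}. A term whose indices all lie in earlier blocks has a coefficient $f_\nu\preceq g$, by the induction hypothesis and transitivity. The first-order terms of block $l$ add up to $v\cdot\delta Z^{(l)}_{s,t}$, where $v$ has components $V_ig(y)$. The other terms of these sums, the drift term and the remainder are $O(|t-s|^{\theta'_l})$. H\"older roughness therefore gives
\[
\tau^{\theta_l}|v|\lesssim M_g(s,\tau,y)+\sum_\nu|f_\nu(y)|+\tau^{\theta_l'}.
\]
Lemma \ref{lem:dom}(b) completes the induction, and Lemma \ref{lem:dom}(c) gives the result.
\end{proof}

\subsection{Scalar drivers}
Let $n=1$, so that $\mathbb Z_{s,t}=\frac12(\delta Z_{s,t})^2$. If $g$ vanishes along a trajectory and $V_1g\ne0$, one can solve for $\dot Z$ and deduce that $Z$ is smooth. The next lemma makes this quantitative.

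\begin{lemma}\label{lem:elim}
For every system and every $j\ge1$, there is $A>0$ such that
\[
|V_1g(y)|^A\,E_j([s,s+\tau])\lesssim M_g(s,\tau,y)+\tau^{j+1}.
\]
\end{lemma}

\begin{proof}
The constants below depend on $Z$ only through its $\alpha$-H\"older norm, so we may assume that $Z$ is smooth. Add a coordinate $z$ to the state, with $V_0z=0$, $V_1z=1$ and initial value $Z_s$. Then $z(y_t)=Z_t$ along $y_t=\phi_{s,t}(y)$. Put $\lambda=|V_1g(y)|$ and $M=M_g(s,\tau,y)$, and assume $\lambda>0$.

On a ball $\mathcal O$ of radius $c\lambda$ about $y$ we have $|V_1g|\ge\lambda/2$. On this ball define
\[
W_1=\frac{V_1}{V_1g},\qquad W_0=V_0-(V_0g)\,W_1 .
\]
The derivatives of order $l\ge0$ of these fields are $O(\lambda^{-l-1})$. We may assume that $\tau\le c'\lambda^3$ and $M\le c'\lambda^2$ for a small constant $c'$. Otherwise the claim holds for $A\ge3(j+1)$, because $E_j$ is bounded.

With $\gamma_t=g(y_t)$, we have $\dot y_t=W_0(y_t)+\dot\gamma_tW_1(y_t)$. Let $\Phi_a$ be the flow of $W_1$, and put $\bar y_t=\Phi_{-\gamma_t}(y_t)$. For small $c'$, all these curves stay in $\mathcal O$, and $|\bar y_t-y_t|\lesssim M/\lambda$. Since $W_1$ is invariant under its own flow, the terms in $\dot\gamma$ cancel when we differentiate:
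\[
\frac{d\bar y_t}{dt}=D\Phi_{-\gamma_t}(y_t)\,W_0(y_t)=W_0(\bar y_t)+O(\lambda^{-3}M).
\]
Consequently, for $A$ large enough and $0\le l\le j$,
\[
\frac d{dt}(W_0^lz)(\bar y_t)=(W_0^{l+1}z)(\bar y_t)+O(\lambda^{-A}M),\qquad|(W_0^{j+1}z)(\bar y_t)|\lesssim\lambda^{-A}.
\]
Integrating $j+1$ times and using $Z_t=z(\bar y_t)+O(M/\lambda)$, we get
\[
Z_t=\sum_{l=0}^j(W_0^lz)(\bar y_s)\frac{(t-s)^l}{l!}+O\big(\lambda^{-A}(M+\tau^{j+1})\big).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:scalar}
Let $n=1$.
\begin{enumerate}[(a)]
\item The following are equivalent.
\begin{enumerate}[(1)]
\item $Z$ is $C^\infty$ on no interval.
\item $\bZ$ is unconstrained.
\item For every equation \eqref{eq:rsde}, every $x$ satisfying H\"ormander's condition and all $s<t$, the variable $X^{s,x}_t$ has a density.
\end{enumerate}
\item The equivalent properties of Theorem \ref{thm:smooth} hold with $\cT=[0,1)$ if and only if there are $j\ge1$ and $c>0$ such that
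\begin{equation}\label{eq:irregular}
E_j(I)\ge c|I|^j\qquad\text{for every interval }I\subset[0,1].
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
(a) Suppose that $\bZ$ is constrained on $I$. Lemma \ref{lem:elim} gives $E_j(I')\lesssim|I'|^{j+1}$ for every $j$ and all $I'\subset I$. So the finite differences of $Z$ of order $j+1$ and step $h$ are $O(h^{j+1})$ in $I$. Hence the distributional derivative of $Z$ of order $j+1$ is bounded in the interior of $I$. As $j$ is arbitrary, $Z$ is smooth there. This proves (1)$\Rightarrow$(2), and Theorem \ref{thm:existence} gives (2)$\Rightarrow$(3).

For (3)$\Rightarrow$(1), suppose that $Z$ is smooth on $[s,t]$. Choose $\zeta\in C_b^\infty(\R)$ equal to $\dot Z$ on $[s,t]$, and consider
\[
dX^1_r=dB_r,\qquad dX^2_r=\big(1-\zeta(X_r^2)\sin X_r^1\big)\,dr+\sin X^1_r\,d\bZ_r,\qquad X_s=(0,s).
\]
At the initial point $\sigma=e_1$ and $[\beta,\sigma]=-e_2$, so H\"ormander's condition holds. But $X^2_r=r$ on $[s,t]$ by uniqueness, so $X_t$ has no density.

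(b) If \eqref{eq:irregular} holds, then Lemma \ref{lem:elim} and Lemma \ref{lem:dom}(b) give $V_1g\preceq g$ for every system. By Lemma \ref{lem:dom}(c), $\bZ$ is exciting.

Conversely, suppose that \eqref{eq:irregular} fails for all $j$ and $c$. Then, for each $j$, there are arbitrarily short intervals with $E_j(I)\le|I|^j$. Indeed, consider intervals along which $E_j(I)/|I|^j\to0$. If their lengths do not tend to zero, then by compactness $E_j$ vanishes on some interval, and hence on all its subintervals.

Fix $q\ge1$ and put $j=q(q+1)$. Choose $I=[s,s+\ell]$ and a polynomial $P$ of degree at most $j$ with $|Z-P|\le\ell^j$ on $I$. Markov's inequality for polynomials gives $|P^{(i)}|\le C_q\ell^{-i}$ on $I$. Set
\[
\tau=\ell^{q+1},\qquad Q(r)=\sum_{i=0}^qP^{(i)}(s)\frac{r^i}{i!},\qquad g_q(r,z)=\tau\,(z-Q(r)).
\]
The coefficients of $g_q$ are at most $C_q\ell$ in absolute value. For $0\le r\le\tau$, Taylor's formula gives
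\[
|g_q(r,Z_{s+r})|\le\tau\big(\ell^j+C_q(\tau/\ell)^{q+1}\big)=(1+C_q)\,\tau^{q+1}.
\]
Fix a compact neighbourhood $\mathcal K$ of $[0,1]\times Z([0,1])$. Choose $\ell\le\frac12$ so small that the last bound is at most $\tau^q$, and that $g_q$ and all its derivatives are bounded by $1$ on $\mathcal K$. Denote the resulting values of $s$ and $\tau$ by $s_q$ and $\tau_q$.

We now combine these polynomials into one system. Let $\chi$ be a smooth function supported in $\mathcal K\times(-\frac12,\frac12)$ and equal to $1$ near $[0,1]\times Z([0,1])\times\{0\}$. Put
\[
V_0=\partial_r,\qquad V_1=\partial_z,\qquad g(r,z,a)=\sum_{q\ge1}\chi(r,z,a-q)\,g_q(r,z).
\]
Then $g\in C_b^\infty(\R^3)$. At $y_q=(0,Z_{s_q},q)$ we have $V_1g(y_q)=\tau_q$ and $M_g(s_q,\tau_q,y_q)\le\tau_q^q$. Inequality \eqref{eq:exciting} would give $\tau_q^q\ge c\tau_q^{2K}$ for all $q$, which is impossible since $\tau_q\le\frac12$.
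\end{proof}

\subsection{Examples}

\begin{ex}[Weierstrass functions]\label{ex:weier}
For $H>\alpha$, let
\[
W_H(t)=\sum_{k\ge0}2^{-kH}\cos(2^{k+1}\pi t).
\]
This function is of class $C^q$ for every integer $q<H$. Take its finite difference of order $j+1$ and step $2^{-l-1}$ at a multiple of $2^{-l}$. The terms with $k>l$ vanish, and the term $k=l$ has modulus $2^{j+1}2^{-lH}$. The terms with $k<l$ contribute at most
\[
2^{j+1}2^{-lH}\sum_{i\ge1}2^{iH}\sin^{j+1}(2^{-i-1}\pi).
\]
For $j\ge H$ large enough, the last sum is at most $\frac12$. It follows that $E_j(I)\gtrsim|I|^H\ge|I|^j$ for every interval $I$. So $W_H$ is exciting, however large $H$ is. For $H>1$ it is continuously differentiable, and hence not truly rough.
\end{ex}

\begin{ex}[Higher dimensions]\label{ex:multi}
For $H<1$, the function $W_H$ is $H$-H\"older continuous, and it is $H$-H\"older rough by the previous estimate. Let $\frac13<\alpha<0.4$ and $Z=(W_{0.4},W_{0.9})$, with the cross integrals taken in Young's sense. Proposition \ref{prop:rough}(b) with $\alpha_2=0.9$ shows that $\bZ$ is exciting. It is not truly rough, because $0.9>2\alpha$.

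Next, let $\mathbf W$ be any exciting rough path over $\R^n$, and let $Z_t=\int_0^tW_r\,dr$ carry its canonical lift. Given a system driven by $\bZ$, define a system driven by $\mathbf W$, in the variables $(y,a)\in\R^N\times\R^n$, by
\[
\bar V_0=V_0+\chi(a)\sum_{i=1}^na^iV_i,\qquad\bar V_i=\partial_{a^i}.
\]
Here $\chi$ is a smooth cutoff equal to $1$ near the range of $W$. Started at $(y,W_s)$, this system has the same $M_g$ as the original one, and $\bar V_i\bar V_0g(y,W_s)=V_ig(y)$. So $\bZ$ is exciting, by Lemma \ref{lem:dom}(c). A typical Brownian path is $\theta$-H\"older rough for every $\theta>\frac12$ \cite{HP13}, so its Stratonovich lift is exciting. Integrating it repeatedly gives exciting drivers of class $C^q$ for every $q$ and every $n$.
\end{ex}

\begin{ex}[True roughness does not give smoothness]\label{ex:unbounded}
Let $\alpha<\frac12$ and $Z_t=e^{-1/t^2}W_{1/2}(t)$, with $Z_0=0$. This path is truly rough, by the estimate of Example \ref{ex:weier}. Let $\chi$ be smooth and supported in $(-1,1)$, with $\chi(0)=1$. Consider
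\[
dX^1_t=dB^1_t,\qquad dX_t^2=\chi(X_t^1)\sin(X^2_t)\,dB^2_t+d\bZ_t,\qquad X_0=0 .
\]
At the origin $\sigma^1=e_1$ and $[\beta,\sigma^2]=e_2$, so $X_t$ has a density for each $t>0$.

Put $R=X^2-Z$ and let $0<\tau<t$. Gronwall's lemma, applied conditionally on $B^1$, gives $\E[R_\tau^2\mid B^1]\lesssim e^{-2/\tau^2}$. The event that $B^1$ stays in $[1,3]$ during $[\tau,t]$ has probability at least $ce^{-C/\tau}$, and on this event $R_t=R_\tau$. By Chebyshev's inequality, $X_t$ lies in a rectangle of area $O(e^{-1/\tau^2})$ with probability at least $\frac c2e^{-C/\tau}$. Letting $\tau\downarrow0$ shows that the density of $X_t$ is not locally bounded.
\end{ex}

\appendix
\section{Proof of Lemma \ref{lem:algebra}}\label{app}

Let $\mathcal A=\bigoplus_l\mathcal A_l$ be the free associative algebra on $e_0,\dots,e_{n+m}$, graded by word length. For a polynomial $u:\R\to\R^m$, define operators on $\mathcal A[r]$ by
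\[
T_0a=\partial_ra+\Big(e_0+\sum_ju^j(r)e_{n+j}\Big)a,\qquad T_ia=e_ia\quad(1\le i\le n).
\]
For a word $v$ in $\{0,\dots,n\}$, let $a(u,v)=(T_v1)|_{r=0}$. The substitution $e_i\mapsto V_i$ turns $a(u,v)$ into the operator $g\mapsto V_v^ug(0,\cdot)$. This operator is unchanged if $u$ is cut off away from $0$. It is therefore enough to show that the span $\mathcal M$ of all the $a(u,v)$ equals $\mathcal A$.

For $\lambda>0$, the dilation $e_i\mapsto\lambda e_i$ sends $a(u,v)$ to $\lambda^{|v|}a(u(\cdot/\lambda),v)$. So $\mathcal M$ is a graded subspace, and it contains $1$. Let $l\ge1$, and let $c$ be a linear form on $\mathcal A_l$ that vanishes on $\mathcal M\cap\mathcal A_l$. Extend $c$ by zero in the other degrees, so that it vanishes on $\mathcal M$. We must show that $c=0$.

For polynomials $z^i$ and $u^j$, put
\[
x(r)=\sum_{i=1}^nz^i(r)e_i+\sum_ju^j(r)e_{n+j}.
\]
Let $S(r)$ be the formal series solving $\dot S=S\,(e_0+x)$ with $S(0)=1$. Its derivatives at zero are
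\[
S^{(q)}(0)=\Big(T_0+\sum_iz^i(r)T_i\Big)^q1\,\Big|_{r=0},
\]
and these belong to $\mathcal M$ by the Leibniz rule. Hence the polynomial
\[
c(S(r))=\int_{0<r_1<\dots<r_l<r}c\big((e_0+x(r_1))\cdots(e_0+x(r_l))\big)\,dr_1\cdots dr_l
\]
vanishes identically. By density in $L^1$, the integral also vanishes when $x$ is a step function. Thus
\[
c\big(e^{t_1(e_0+x_1)}\cdots e^{t_l(e_0+x_l)}\big)=0
\]
for all $t_i>0$ and all $x_i$ in the span of $e_1,\dots,e_{n+m}$. The coefficient of $t_1\cdots t_l$ gives $c((e_0+x_1)\cdots(e_0+x_l))=0$. Since the vectors $e_0+x$ span $\mathcal A_1$, we conclude that $c=0$. \qed

\begin{thebibliography}{CDFO13}

\bibitem[BM81]{BM81} J.-M. Bismut and D. Michel. Diffusions conditionnelles. I. Hypoellipticit\'e partielle. \emph{J. Funct. Anal.} 44, 1981.

\bibitem[BCN24]{BCN24} F. Bugini, M. Coghi and T. Nilssen. Malliavin calculus for rough stochastic differential equations. arXiv:2402.12056.

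\bibitem[CW01]{CW01} A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8, 2001.

\bibitem[CCI25]{CCI25} T. Cass, D. Crisan and A. Iannucci. Nonlinear stochastic filtering with Volterra Gaussian noises. arXiv:2506.09637.

\bibitem[CF10]{CF10} T. Cass and P. Friz. Densities for rough differential equations under H\"ormander's condition. \emph{Ann. of Math.} 171, 2010.

\bibitem[CHLT15]{CHLT15} T. Cass, M. Hairer, C. Litterer and S. Tindel. Smoothness of the density for solutions to Gaussian rough differential equations. \emph{Ann. Probab.} 43, 2015.

\bibitem[CN11]{CN11} M. Clausel and S. Nicolay. Wavelets techniques for pointwise anti-H\"olderian irregularity. arXiv:1104.0653.

\bibitem[CDFO13]{CDFO13} D. Crisan, J. Diehl, P. K. Friz and H. Oberhauser. Robust filtering: correlated noise and multidimensional observation. \emph{Ann. Appl. Probab.} 23, 2013.

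\bibitem[Fli81]{Fli81} M. Fliess. Fonctionnelles causales non lin\'eaires et ind\'etermin\'ees non commutatives. \emph{Bull. Soc. Math. France} 109, 1981.

\bibitem[FHL21]{FHL21} P. K. Friz, A. Hocquet and K. L\^e. Rough stochastic differential equations. arXiv:2106.10340v6.

\bibitem[FS12]{FS12} P. Friz and A. Shekhar. Doob--Meyer for rough paths. arXiv:1205.2505.

\bibitem[FV10]{FV10} P. K. Friz and N. B. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem[HM11]{HM11} M. Hairer and J. C. Mattingly. A theory of hypoellipticity and unique ergodicity for semilinear stochastic PDEs. \emph{Electron. J. Probab.} 16, 2011.

\bibitem[HP13]{HP13} M. Hairer and N. S. Pillai. Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths. \emph{Ann. Probab.} 41, 2013.

\bibitem[Kan11]{Kan11} D. M. Kane. A small PRG for polynomial threshold functions of Gaussians. \emph{Proceedings of FOCS}, 2011.

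\bibitem[Kry13]{Kry13} N. V. Krylov. H\"ormander's theorem for stochastic partial differential equations. arXiv:1309.5543.

\bibitem[KS85]{KS85} S. Kusuoka and D. Stroock. Applications of the Malliavin calculus, Part II. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32, 1985.

\bibitem[Nua06]{Nua06} D. Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.

\bibitem[SW08]{SW08} E. D. Sontag and Y. Wang. Uniformly universal inputs. In \emph{Analysis and Design of Nonlinear Control Systems}, Springer, 2008.

\bibitem[Sus79]{Sus79} H. J. Sussmann. Single-input observability of continuous-time systems. \emph{Math. Systems Theory} 12, 1979.

\bibitem[VK76]{VK76} A. Yu. Veretennikov and N. V. Krylov. On explicit formulas for solutions of stochastic equations. \emph{Math. USSR Sbornik} 29, 1976.

\end{thebibliography}

\end{document}
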